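\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\lis}{\mathrm{lisse}}
\newcommand{\indlis}{\mathrm{Ind\,lisse}}
\newcommand{\GM}{\Gamma_{\mathcal{M}}}
\newcommand{\HM}{H_{\mathcal{M}}}
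\newcommand{\bx}{\bar{x}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title[Rigidity for Artin motives]{Rigidity for Artin motives and smooth objects over singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe Artin motives over any finite dimensional noetherian scheme, with any coefficients, in terms of h-sheaves, and we compute the heart of their ordinary t-structure. We then find the exact local condition under which dualizable Artin motives are lisse étale sheaves and show that rational singularities satisfy it, in equal and in mixed characteristic.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The categories $\DM_{\et}(S,R)$ of étale motives of \cite{Ayo14,CD16} should carry a motivic t-structure. One of the few places where it is known to exist is the subcategory $\DM^A_{\et}(S,R)$ of \emph{Artin motives}, which is generated by the motives of finite $S$-schemes. With rational coefficients, this goes back to \cite{Org04} over a field and to \cite{PL19a,PL19b} over a base. The integral theory is due to Ruimy. It relies on the functor
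$$\rho_!\colon \Shv(S_{\et},R)\to \DM^A_{\et}(S,R)$$
which attaches a motive to a complex of sheaves on the small étale site.

\begin{theorem*}[\cite{Rui22}]
Let $R$ be a regular ring which is either of positive characteristic or a localization of the ring of integers of a number field.
\begin{enumerate}
\item If $S$ is regular and its residue characteristic exponents are invertible in $R$, then $\rho_!$ identifies lisse (resp.\ Ind-lisse) étale sheaves with constructible smooth (resp.\ smooth) Artin motives.
\item If $S$ allows resolution of singularities by alterations, the ordinary homotopy t-structure restricts to constructible Artin motives. On these, pullbacks and adic realizations are t-exact.
\end{enumerate}
\end{theorem*}

The rational case of (1) is also in \cite{CDN}. Most of the later progress is in characteristic zero. Over $\Q$-schemes, Artin motives embed into Nori motives, and over normal $\Q$-schemes the dualizable ones are smooth \cite{Tub24,RT24}. The t-structure has been extended to integral $1$-motives over $\Q$-schemes and Dedekind schemes \cite{Rui25}. Assertion (1) is known to fail over some normal schemes \cite{Rui22}.

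In this paper we replace the hypotheses of both assertions by necessary and sufficient conditions. To do so, we describe the whole category of Artin motives by means of sheaves. As in \cite{Rui22}, schemes are noetherian and of finite dimension.

\subsection*{Rigidity for Artin motives}
Call an h-sheaf over $S$ \emph{small} if it comes from the small étale site. Let $\Shv^A(S_\h,R)$ be the localizing subcategory generated by small sheaves in the derived category of h-sheaves. Its bounded below objects are the bounded below complexes with small cohomology sheaves. Call a sheaf or a complex $K$ \emph{negligible} if $K_{\bx}[1/p(x)]=0$ at every geometric point $\bx$, where $p(x)$ is the characteristic exponent.

\begin{theorem*}[Theorem \ref{rigidity}]
For any scheme $S$ and any ring $R$, the category $\DM^A_{\et}(S,R)$ is the Verdier quotient of $\Shv^A(S_\h,R)$ by the negligible complexes. If the residue characteristic exponents of $S$ are invertible in $R$, there is therefore a monoidal equivalence
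$$\Shv^A(S_\h,R)\simeq \DM^A_{\et}(S,R).$$
\end{theorem*}

The left hand side involves neither $\mathbb{A}^1$-localization nor stabilization. The theorem extends the rigidity theorem for torsion coefficients \cite{Ayo14,CD16,Bac21}, which we use. It also extends the well-known computation of motivic cohomology in weight zero as the cohomology of a constant sheaf. We follow \cite{CD16,Rui22} in treating rational and torsion coefficients separately.

\subsection*{The ordinary motivic t-structure}
Through this description, the ordinary homotopy t-structure becomes the usual t-structure on complexes of sheaves.

\begin{theorem*}[Theorems \ref{tstructure} and \ref{constructible}]
Let $S$ be a scheme and let $R$ be a ring.
\begin{enumerate}
\item The ordinary homotopy t-structure on $\DM^A_{\et}(S,R)$ is non-degenerate, and all pullback functors are t-exact.
\item Its heart is the Serre quotient of the category of sheaves of $R$-modules on $S_{\et}$ by the negligible sheaves.
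\item If $R$ is noetherian, it restricts to constructible Artin motives if and only if $R[1/p(x)]$ is regular for every $x\in S$. The heart is then the category of constructible sheaves modulo negligible ones. The adic realizations are t-exact.
\end{enumerate}
\end{theorem*}

\subsection*{Smooth Artin motives}
Say that $S$ has \emph{acyclic singularities} if its strict localizations satisfy $H^n_\h(S_{(\bx)},\Q)=0$ for $n>0$. For an isolated normal singularity with a log resolution, this means that the dual complex is $\Q$-acyclic. Say that $S$ has \emph{rational singularities} if, étale locally on $S$, there is a proper morphism $\pi\colon Y\to S$ with $Y$ regular and $\OO_S\simeq R\pi_*\OO_Y$.

\begin{theorem*}[Theorem \ref{criterion} and Corollary \ref{rational}]
Let $S$ be a scheme and let $R$ be a noetherian ring.
\begin{enumerate}
\item The functor $\rho_!$ identifies lisse sheaves with dualizable Artin motives over every étale $S$-scheme if and only if the following two conditions hold: the residue characteristic exponents of $S$ are invertible in $R$, and either $R\otimes\Q=0$ or $S$ has acyclic singularities.
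\item Rational singularities are acyclic, in equal and in mixed characteristic.
\item If $S$ has rational singularities, $R$ is regular and the residue characteristic exponents of $S$ are invertible in $R$, then $\rho_!$ induces monoidal equivalences
$$\Shv_{\indlis}(S,R)\simeq \DM^{smA}_{\et}(S,R),\qquad \Shv_{\lis}(S,R)\simeq \DM^{smA}_{\et,c}(S,R).$$
\end{enumerate}
\end{theorem*}

Assertion (2) is the hardest result of the paper. Over $\mathbb{C}$, results of this kind follow from Hodge theory: see \cite{ABW13} for isolated singularities and \cite{BPS26} for the cdh-cohomology of projective varieties. Our proof shows that the weight zero part of certain $\ell$-adic nearby cycles vanishes, by comparing it with $p$-adic cohomology. The idea of controlling Frobenius eigenvalues by coherent cohomology comes from \cite{BBE07,BER12}. The comparison over $p$-adic fields is a theorem of Berkovich \cite{Ber00}, and the reduction to curves is in the style of \cite{Del80}. The proof needs the morphism $\pi$. We do not decide whether pseudo-rational singularities are acyclic.

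\subsection*{The \texorpdfstring{$\ell$}{l}-adic realization}
The realization of constructible rational Artin motives is known to be conservative \cite{PL19a,Rui22}. Over finitely generated bases, our weight arguments show that it detects every morphism.

\begin{theorem*}[Theorem \ref{faithful}]
Let $S$ be separated and of finite type over $\Z[1/\ell]$, or over a finitely generated field of characteristic different from $\ell$. Then the $\ell$-adic realization is faithful on the homotopy category of $\DM^A_{\et,c}(S,\Q)$.
\end{theorem*}

This fails for schemes of finite type over $\Z_p$ (Remark \ref{tate}).

\section*{Notations and conventions}

All schemes are \textbf{noetherian} and of \textbf{finite dimension}. Étale morphisms are separated and of finite type. Rings are commutative, and regular rings are noetherian. We work with stable $\infty$-categories and derived functors, and we index t-structures cohomologically.

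A geometric point $\bx$ of $S$ has values in an algebraically closed field. We write $x$ for its image, $p(x)$ for the characteristic exponent of $k(x)$ and $S_{(\bx)}$ for the strict localization. For a prime $p$, we let $j_p\colon S[1/p]\to S$ be the open immersion.

If $K$ is an object of a $\Z$-linear presentable stable category, we write $K_\Q=K\otimes\Q$, and $K/p$ for the cone of multiplication by $p$. We call $K$ \emph{rational} if $K\simeq K_\Q$ and \emph{torsion} if $K_\Q=0$. A map is an equivalence if and only if it is one rationally and modulo every prime.

We let $\Shv(S_{\et},R)$ be the derived category of sheaves of $R$-modules on the small étale site, and $\Shv(S_\h,R)$ that of h-sheaves on $S$-schemes of finite type. Their hearts are written $\Sh(S_{\et},R)$ and $\Sh(S_\h,R)$. The dualizable objects of $\Shv(S_{\et},R)$ form the subcategory $\Shv_{\lis}(S,R)$. They generate the localizing subcategory $\Shv_{\indlis}(S,R)$.

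The category $\DM^A_{\et}(S,R)$ (resp.\ $\DM^A_{\et,c}(S,R)$) is the localizing (resp.\ thick) subcategory of $\DM_{\et}(S,R)$ generated by the motives $h_S(Z)=f_*\un_Z$ with $f\colon Z\to S$ finite. The motives $M_S(U)=\rho_!R_S(U)$ with $U$ étale over $S$ are another family of generators. Both categories are stable under pullbacks and extensions by zero \cite{PL19a,Rui22}. Using only finite étale $S$-schemes gives the smooth Artin motives $\DM^{smA}_{\et}(S,R)$ and $\DM^{smA}_{\et,c}(S,R)$. The \emph{ordinary homotopy t-structure} is the t-structure on $\DM^A_{\et}(S,R)$ generated by the $M_S(U)$.

For a motive $M$ over $S$ and an $S$-scheme $X$, we write $\GM(X,M)$ for the complex $\Map(\un_X,M|_X)$ and $\HM^n(X,M)$ for its cohomology. The \emph{stalk} of $M$ at $\bx$ is $M_{\bx}=\GM(\bx,M)$.

\section{Preliminaries}

\subsection{\'Etale Motives and h-sheaves}
We have adjunctions
$$\alpha^*\colon \Shv(S_{\et},R)\rightleftarrows \Shv(S_\h,R)\colon\alpha_*,\qquad
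\Sigma^\infty\colon \Shv(S_\h,R)\rightleftarrows \underline{\DM}_\h(S,R)\colon\Omega^\infty,$$
where $\underline{\DM}_\h(S,R)$ is the big category of h-motives of \cite[5.1.2]{CD16}. It contains $\DM_{\et}(S,R)$ as a monoidal localizing subcategory (\cite[5.5.7]{CD16} and \cite{Bac21}; see the conventions of \cite{Rui22}). We have $\rho_!=\Sigma^\infty\alpha^*$, with right adjoint $\rho^!=\alpha_*\Omega^\infty$. For $M$ in $\DM_{\et}(S,R)$, we have $(\Omega^\infty M)(X)=\GM(X,M)$.

The two left adjoints are monoidal and commute with pullbacks, and $\alpha^*$ is t-exact. By localization, $\rho_!$ commutes with extension by zero along immersions. All four functors commute with forgetting the $R$-module structure.

We collect the known results that we need.

\begin{proposition}\label{known}
Let $F\in\Shv(S_{\et},R)$ and $M\in\DM_{\et}(S,R)$, and let $p$ be a prime.
\begin{enumerate}
\item The counit $\rho_!\rho^!(M/p)\to M/p$ is an equivalence, and $M/p$ vanishes if it vanishes on $S[1/p]$. The unit $F/p\to\rho^!\rho_!(F/p)$ identifies with $F/p\to j_{p*}j_p^*(F/p)$.
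\item If $p$ is invertible on $S$ or if $F$ is bounded below, the unit $F/p\to\alpha_*\alpha^*(F/p)$ is an equivalence.
\item The functors $R\Gamma_\h(S,-)$ and $\GM(S,-)$ commute with $-\otimes\Q$; hence so do $\alpha_*$ and $\rho^!$. The scheme $S$ has finite h-cohomological dimension for sheaves of $\Q$-vector spaces.
\item If $R$ is a $\Q$-algebra, the constructible motives are the compact ones. They satisfy continuity and are invariant under finite universal homeomorphisms.
\item If $R=\Q$ and $S$ is regular and connected, then $\GM(S,\un)=\Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assertion (1) is the rigidity theorem combined with \cite[A.3.4]{CD16}. For (2), see \cite[\S5.3]{CD16}. For (3), see \cite[\S5.4]{CD16}, which relies on \cite{GL01}. For (4), see \cite[\S5.2]{CD16} and \cite[\S14]{CD19}. For (5), see \cite[Appendix B]{PL19a}.
\end{proof}

\subsection{Small Sheaves}
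An h-sheaf is \emph{small} if it is isomorphic to $\alpha^*F$ for some $F$ in $\Sh(S_{\et},R)$.

\begin{lemma}\label{small}
For $F\in\Sh(S_{\et},R)$, the cone of $F\to\alpha_*\alpha^*F$ lies in degrees $\geqslant 2$. Hence $\alpha^*$ is fully faithful on sheaves, and small sheaves are stable under kernels, cokernels, extensions and direct sums. An h-sheaf which becomes small on an h-cover of $S$ is small.
\end{lemma}
\begin{proof}
Étale sheaves of sets satisfy effective descent along Zariski covers and along proper surjections \cite[VIII.9.4]{SGA4}. These generate the h-topology \cite{GL01}, so étale sheaves form an h-stack. In particular $X\mapsto\Gamma(X_{\et},F|_X)$ is an h-sheaf, which is therefore $\alpha^*F$. The last assertion follows as well.

An h-torsor under $\alpha^*F$ is given by a descent datum on the trivial $F$-torsor over some h-cover. This datum is effective. Thus $H^1_{\et}(U,F)=H^1_\h(U,\alpha^*F)$ for every étale $U\to S$, which proves the first assertion. By adjunction, $\alpha^*$ is then bijective on $\Hom$ and on $\Ext^1$ between sheaves. As $\alpha^*$ is exact and preserves sums, the stability properties follow.
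\end{proof}

\begin{definition}
We let $\Shv^A(S_\h,R)$ be the localizing subcategory of $\Shv(S_\h,R)$ generated by the sheaves $\alpha^*R_S(U)$ with $U$ étale over $S$.
\end{definition}

This category is presentable, is stable under tensor products and pullbacks, and contains the image of $\alpha^*$. By construction, $\alpha_*$ is conservative on it. By Lemma \ref{small}, its objects have small cohomology sheaves. Conversely, it contains every bounded below complex with small cohomology sheaves, since such a complex is the colimit of its bounded truncations. It is therefore stable under truncation, with heart $\Sh(S_{\et},R)$.

For $K$ in $\Shv^A(S_\h,R)$, put $K_{\bx}=R\Gamma_\h(\bx,K|_{\bx})$. Every h-cover of $\bx$ has a section. Hence, if $H^n(K)=\alpha^*F$, then $H^n(K_{\bx})=F_{\bx}$, and $K|_{\bx}$ is the constant complex with value $K_{\bx}$. We call $K$ \emph{negligible} if $K_{\bx}[1/p(x)]=0$ for all $\bx$.

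\section{Rigidity for Artin Motives}

The functor $\Sigma^\infty$ preserves colimits and sends $\alpha^*R_S(U)$ to $M_S(U)$. It thus restricts to a monoidal functor
$$\Phi\colon\Shv^A(S_\h,R)\to\DM^A_{\et}(S,R).$$
Let $\Psi$ be its right adjoint. We have $\Phi\alpha^*=\rho_!$ and $\alpha_*\Psi=\rho^!$.

\subsection{Rational Coefficients}

\begin{proposition}\label{rationalcase}
If $K\in\Shv^A(S_\h,R)$ is rational, the unit $K\to\Omega^\infty\Sigma^\infty K$ is an equivalence. Consequently, $\Phi$ induces an equivalence between the subcategories of rational objects.
\end{proposition}
\begin{proof}
The first assertion makes $\Phi$ fully faithful on rational objects. Its image is then localizing and contains the $M_S(U)_\Q$, which gives the second assertion.

By Proposition \ref{known}(4), the functor $\Omega^\infty$ commutes with colimits of rational objects of $\DM_{\et}(S,R)$. Using this and forgetting the $R$-module structure, we may assume that $R=\Q$ and $K=\alpha^*\Q_S(U)$ with $U$ étale over $S$. The statement is h-local on $S$, so we may take $S$ affine.

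\textbf{Step 1: reduction to a closed subscheme.}
By Zariski's Main Theorem, $U$ is open in a finite $S$-scheme, which we embed in some $\mathbb{A}^r_S$. On this finite scheme, each coordinate is a root of a monic polynomial. After a finite flat cover of $S$, these polynomials split. The set $U$ is then contained in a finite union of sections of $\mathbb{A}^r_S$. So $U$ is a finite union of closed subschemes, each mapping to $S$ by an immersion. It follows that $\Q_S(U)$ has a finite filtration whose quotients are extensions by zero of the constant sheaf $\Q$ on locally closed subschemes of $S$. We may therefore assume that $K=\alpha^*i_*\Q$ for a closed immersion $i\colon Z\to S$.

\textbf{Step 2: the case $K=\alpha^*i_*\Q$.}
For $X$ of finite type over $S$, the sections of the sheaf $K$ over $X$ are the locally constant functions $X_Z\to\Q$, and
$$(\Omega^\infty\Sigma^\infty K)(X)=\GM(X_Z,\un).$$
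Restriction to points shows that locally constant functions inject into $\HM^0(X_Z,\un)$. It remains to show that a class $c\in \HM^n(X_Z,\un)$ is, h-locally on $X$, constant if $n=0$ and zero if $n\neq0$.

We may take $X$ affine. By continuity, the pair $(X,X_Z)$ and the class $c$ are pulled back from a closed pair $(X_0,Z_0)$ of finite type over $\Z$ and a class on $Z_0$. Work on each irreducible component of $X_0$, blow up $Z_0$ unless it is the whole component, and apply \cite[4.1, 8.2]{dJ96}. After this h-cover, $X_0$ is regular and connected, and $Z_{0,\mathrm{red}}$ is empty, equal to $X_0$, or a strict normal crossing divisor. The first case is trivial and the second is Proposition \ref{known}(5).

In the third case, each point of $Z_0$ has a Zariski neighbourhood on which all the intersections of components of $Z_{0,\mathrm{red}}$ are regular, connected and non-empty. There, by descent for closed covers and Proposition \ref{known}(5), $\GM(Z_0,\un)$ is the cochain complex of a simplex. It is therefore $\Q$.
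\end{proof}

\subsection{Arbitrary Coefficients}

\begin{theorem}\label{rigidity}
Let $S$ be a scheme and let $R$ be a ring.
\begin{enumerate}
\item The functor $\Psi$ is fully faithful, and the kernel of $\Phi$ consists of the negligible complexes. Thus $\Phi$ identifies $\DM^A_{\et}(S,R)$ with the Verdier quotient of $\Shv^A(S_\h,R)$ by the negligible complexes.
\item For every $K$ and every $\bx$, we have $(\Phi K)_{\bx}=K_{\bx}[1/p(x)]$.
\item If the residue characteristic exponents of $S$ are invertible in $R$, then $\Phi$ is an equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Proof of Assertion (1).}
The functors $\alpha_*$ and $\rho^!=\alpha_*\Psi$ commute with $-\otimes\Q$ and with restriction to open subschemes. As $\alpha_*$ is conservative on $\Shv^A$, so does $\Psi$.

Let $M$ be an Artin motive. By Proposition \ref{rationalcase}, the counit $\Phi\Psi M\to M$ is rationally an equivalence. To check that it is an equivalence modulo $p$, we may assume that $p$ is invertible on $S$, by Proposition \ref{known}(1). Then for every $K$ in $\Shv^A(S_\h,R)$ the counit
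\begin{equation}\label{modp}
\alpha^*\alpha_*(K/p)\to K/p
\end{equation}
is an equivalence, because it becomes one after applying $\alpha_*$ by Proposition \ref{known}(2). Taking $K=\Psi M$, we identify $\Phi\Psi(M/p)\to M/p$ with $\rho_!\rho^!(M/p)\to M/p$, which is an equivalence. Hence $\Psi$ is fully faithful.

We return to a general $S$ and compute the kernel. By Proposition \ref{rationalcase}, $(\Phi K)_\Q$ vanishes if and only if $K_\Q$ does. By \eqref{modp} and Proposition \ref{known}(1), $\Phi K/p$ vanishes if and only if $K/p$ vanishes on $S[1/p]$. So $\Phi K=0$ if and only if each $K_{\bx}$ vanishes rationally and modulo every prime $p\neq p(x)$. This says that $K_{\bx}[1/p(x)]=0$.

\textbf{Proof of Assertions (2) and (3).}
For (2), we may assume that $S=\bx$, so that $K=\alpha^*C$ for a complex of $R$-modules $C$. The map $C\to\rho^!\rho_!C$ is an equivalence rationally by Proposition \ref{rationalcase}. By Proposition \ref{known}(1), it is an equivalence modulo each prime $p\neq p(x)$, and $p(x)$ acts invertibly on its target. Its target is therefore $C[1/p(x)]$. Under the hypothesis of (3), negligible complexes are zero.
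\end{proof}

Together with Lemma \ref{small}, this gives the following comparison of extension groups.

\begin{corollary}\label{ext}
Assume that the residue characteristic exponents of $S$ are invertible in $R$, and let $F,G\in\Sh(S_{\et},R)$. Then
$$\Hom(\rho_!F,\rho_!G[n])=\Ext^n_{\Sh(S_\h,R)}(\alpha^*F,\alpha^*G).$$
The map from $\Ext^n_{\Sh(S_{\et},R)}(F,G)$ to this group is bijective for $n\leqslant1$ and injective for $n=2$.
\end{corollary}

\section{The Ordinary Homotopy t-structure}

\subsection{Non-constructible Artin Motives}
By definition, an Artin motive $M$ is non-negative for the ordinary homotopy t-structure if and only if $\rho^!M$ lies in degrees $\geqslant0$. We want to read this condition on stalks.

\begin{lemma}\label{reflect}
Let $K\in\Shv^A(S_\h,R)$ be rational. If $\alpha_*K$ lies in degrees $\geqslant 0$, so does $K$.
\end{lemma}
\begin{proof}
Put $K'=\tau_{<0}K$ and write $H^n(K')=\alpha^*F_n$. The complex $\alpha_*K'$ is the fiber of $\alpha_*K\to\alpha_*\tau_{\geqslant0}K$, so it lies in degrees $\geqslant0$. Suppose that $K'\neq0$. Among the points at which some $F_n$ has a non-zero stalk, choose a point $x$ which is maximal for generization.

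The left exact functor $G\mapsto H^0(\alpha_*G)_{\bx}$ on rational h-sheaves has derived functors $H^q_\h(S_{(\bx)},-)$. It has finite cohomological dimension by Proposition \ref{known}(3). Hence the spectral sequence
$$H^q_\h(S_{(\bx)},\alpha^*F_n)\Longrightarrow H^{q+n}(\alpha_*K')_{\bx}$$
converges. On $S_{(\bx)}$, each $F_n$ is a direct sum of copies of $i_*\Q$, where $i$ is the inclusion of the closed point. By Propositions \ref{rationalcase} and \ref{known}(4),(5), the terms with $q>0$ vanish. So $(F_n)_{\bx}=H^n(\alpha_*K')_{\bx}=0$ for all $n<0$, a contradiction.
\end{proof}

\begin{theorem}\label{tstructure}
Let $S$ be a scheme and let $R$ be a ring.
\begin{enumerate}
\item An Artin motive is non-positive (resp.\ non-negative) for the ordinary homotopy t-structure if and only if all its stalks are. This t-structure is non-degenerate, and the functors $\Phi$, $\rho_!$ and $f^*$, for any morphism $f$, are t-exact.
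\item The functor $\rho_!$ identifies the heart with the Serre quotient of $\Sh(S_{\et},R)$ by the negligible sheaves.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal{D}^{\leqslant n}$ (resp.\ $\mathcal{D}^{\geqslant n}$) consist of the Artin motives whose stalks lie in degrees $\leqslant n$ (resp.\ $\geqslant n$). By Theorem \ref{rigidity}, applying $\Phi$ to the truncation triangle of $\Psi M$ writes any Artin motive $M$ as an extension of an object of $\mathcal{D}^{\geqslant1}$ by an object of $\mathcal{D}^{\leqslant0}$.

Let $M\in\mathcal{D}^{\leqslant0}$ and $N\in\mathcal{D}^{\geqslant1}$. The complexes $\tau_{\geqslant1}\Psi M$ and $\tau_{\leqslant0}\Psi N$ are negligible. In particular $M=\Phi K$ with $K=\tau_{\leqslant0}\Psi M$. A map $M\to N$ is adjoint to a map $K\to\Psi N$, which factors through $\tau_{\leqslant0}\Psi N$. So it factors through $\Phi\tau_{\leqslant0}\Psi N=0$. We have thus defined a t-structure, for which $\Phi$, $\rho_!$ and all the $f^*$ are t-exact. It is non-degenerate, because the stalks form a conservative family by Theorem \ref{rigidity}.

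We compare it with the ordinary homotopy t-structure. If $M\in\mathcal{D}^{\geqslant0}$, then $\rho^!M$ lies in degrees $\geqslant0$ by adjunction. Conversely, assume that $\rho^!M$ lies in degrees $\geqslant0$. Lemma \ref{reflect}, applied to $\Psi M_\Q$, gives $M_\Q\in\mathcal{D}^{\geqslant0}$. Moreover $M/p=\rho_!\rho^!(M/p)$ lies in $\mathcal{D}^{\geqslant-1}$ for all $p$. For $n<0$, the group $H^n(M_{\bx})$ is therefore torsion, and its $p$-torsion is a quotient of $H^{n-1}(M_{\bx}/p)=0$. So $M\in\mathcal{D}^{\geqslant0}$, which proves (1).

On hearts, $\Phi$ is exact and has the right adjoint $N\mapsto H^0\Psi N$. The counit is invertible, since $\Phi H^0\Psi N=H^0\Phi\Psi N=N$. By \cite[III.2]{Gab62}, the functor on hearts is the Serre quotient by its kernel. This proves (2).
\end{proof}

\subsection{Constructible Artin Motives}

\begin{theorem}\label{constructible}
Let $S$ be a scheme and let $R$ be a noetherian ring.
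\begin{enumerate}
\item The ordinary homotopy t-structure restricts to $\DM^A_{\et,c}(S,R)$ if and only if $R[1/p(x)]$ is regular for every $x\in S$.
\item In that case, an Artin motive is constructible if and only if it is bounded and its cohomology objects are noetherian. The heart of $\DM^A_{\et,c}(S,R)$ is the Serre quotient of the category of constructible sheaves of $R$-modules by the negligible ones.
\item If $R$ is a localization of the ring of integers of a number field and $v$ is a place above $\ell$, the reduced realization $\bar\rho_v\colon\DM^A_{\et,c}(S,R)\to\mathcal{D}^b_c(S[1/\ell],R_v)$ of \cite{Rui22} is t-exact.
\end{enumerate}
\end{theorem}
\begin{proof}
The stalk at $\bx$ of a constructible Artin motive is perfect over $R[1/p(x)]$, as we see on generators. Assume that the t-structure restricts. If $A$ is a finitely generated $R$-module, then $\rho_!A$ is the $H^0$ of the cone of a map $\un^a\to\un^b$, so it is constructible. Thus $A[1/p(x)]$ has finite projective dimension for every such $A$, and $R[1/p(x)]$ is regular.

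Assume conversely that these rings are regular. We first show that $\rho_!F$ is a constructible Artin motive for every constructible sheaf $F$. By stratifying, we may assume that $S$ is integral and that $F$ comes from a finitely generated $R[G]$-module, where $G$ is the group of a finite Galois cover of $S$. If $S$ has characteristic $p>0$, we may replace $R$ by $R[1/p]$ without changing the category of motives. So in all cases we may assume that $R$ is regular. We now use, as in \cite{Rui22}, the following theorem \cite{BG23}: for $R$ regular, permutation modules generate the bounded derived category of finitely generated $R[G]$-modules as a thick subcategory. The claim follows, since permutation modules give motives of finite étale $S$-schemes.

The category $\Sh(S_{\et},R)$ is locally noetherian, and its noetherian objects are the constructible sheaves \cite[IX.2]{SGA4}. By Theorem \ref{tstructure} and \cite[III.4]{Gab62}, the noetherian objects of the heart of $\DM^A_{\et}(S,R)$ form the quotient of constructible sheaves by negligible ones. The bounded Artin motives with noetherian cohomology objects form a thick subcategory which is stable under truncation and contains the $M_S(U)$. By the previous paragraph, it is contained in $\DM^A_{\et,c}(S,R)$, hence equal to it. This proves (1) and (2).

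The functor $\bar\rho_v$ is $R$-linear and monoidal, and it commutes with pullbacks. So the stalk of $\bar\rho_v M$ at a geometric point $\bx$ of $S[1/\ell]$ is $M_{\bx}\otimes_RR_v$. Since $R_v$ is flat over $R$, Assertion (3) follows from Theorem \ref{tstructure}.
\end{proof}

\section{Smooth Artin Motives and Lisse \'Etale Sheaves}

In this section, the ring $R$ is noetherian. An Artin motive is called \emph{dualizable} if it is dualizable in $\DM_{\et}(S,R)$.

\subsection{Dualizable Artin Motives}

\begin{proposition}\label{dualizable}
Assume that the residue characteristic exponents of $S$ are invertible in $R$, and let $K\in\Shv^A(S_\h,R)$. Then $\Phi K$ is dualizable if and only if $K$ has perfect stalks and its cohomology sheaves come from locally constant étale sheaves.

If moreover $S$ is geometrically unibranch and $R$ is regular, the dualizable Artin motives are the objects of $\DM^{smA}_{\et,c}(S,R)$.
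\end{proposition}
\begin{proof}
We start with two observations.

(a) An h-locally constant sheaf with finitely generated values comes from a locally constant étale sheaf. Indeed, it has the form $\alpha^*F$ by Lemma \ref{small}. On an étale neighbourhood $U$ of $\bx$, there is a map from the constant sheaf $F_{\bx}$ to $F$ which is bijective at $\bx$. The locus where it is bijective becomes open on an h-cover of $U$, so it is open.

(b) On either site, a bounded complex whose cohomology sheaves are locally constant with finitely generated values is locally constant. This follows by induction on the amplitude, since the $\Ext$ sheaves between constant sheaves with finitely generated values are constant.

If $K$ satisfies the stated conditions, it is bounded. By (b), it is h-locally constant with perfect values, hence dualizable in $\Shv(S_\h,R)$. Its dual lies in $\Shv^A(S_\h,R)$ by (a). So $\Phi K$ is dualizable.

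Conversely, assume that $M=\Phi K$ is dualizable. We claim that its dual $M^\vee$ is an Artin motive. Every torsion motive $N$ is Artin, since $\rho_!\rho^!N\simeq N$ by Proposition \ref{known}(1),(3). So it suffices to treat $M^\vee_\Q$, and for this claim we may assume that $R$ is a $\Q$-algebra. Then $M$ and $M^\vee$ are compact. Over a field, the compact Artin motives form the thick subcategory generated by motives of finite étale schemes, and these are self-dual. Thus $M^\vee$ is a constructible Artin motive at each point of $S$. The claim follows by continuity, localization and noetherian induction.

By Theorem \ref{rigidity}(3), the complex $K$ is now dualizable in $\Shv(S_\h,R)$. It is therefore h-locally constant with perfect values \cite[0FPP]{Stacks}, and we conclude by (a).

For the last assertion, the motives of finite étale schemes are dualizable. In the other direction, let $F$ be a locally constant sheaf with finitely generated stalks on a connected geometrically unibranch scheme. It is trivialized by a finite Galois cover \cite[X.5.14]{SGA3}. If $R$ is regular, $\rho_!F$ then lies in $\DM^{smA}_{\et,c}(S,R)$ by \cite{BG23}, as in the proof of Theorem \ref{constructible}.
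\end{proof}

Over normal $\Q$-schemes, the last assertion is due to Tubach and Ruimy--Tubach \cite{Tub24,RT24}.

\subsection{The Comparison with Lisse Sheaves}

\begin{definition}
A scheme $S$ has \emph{acyclic singularities} if $\Q\to\alpha_*\Q$ is an equivalence, that is, if $H^n_\h(S_{(\bx)},\Q)=0$ for all $\bx$ and all $n>0$.
\end{definition}

\begin{theorem}\label{criterion}
Let $S$ be a scheme and let $R$ be a noetherian ring. The following are equivalent.
\begin{enumerate}
\item For every étale $U\to S$, the functor $\rho_!$ is an equivalence from $\Shv_{\lis}(U,R)$ to the category of dualizable Artin motives over $U$.
\item For every étale $U\to S$ and every $n$, the map $H^n_{\et}(U,R)\to\HM^n(U,\un)$ is bijective.
\item The residue characteristic exponents of $S$ are invertible in $R$, and either $R_\Q=0$ or $S$ has acyclic singularities.
\end{enumerate}
If they hold, $S$ is geometrically unibranch and $R$ is regular, then $\rho_!$ induces t-exact monoidal equivalences
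$$\Shv_{\indlis}(S,R)\simeq \DM^{smA}_{\et}(S,R),\qquad \Shv_{\lis}(S,R)\simeq \DM^{smA}_{\et,c}(S,R).$$
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Condition (2) says that the unit $u\colon R\to\rho^!\un$ is an equivalence.

\textbf{Equivalence of (2) and (3).}
By Proposition \ref{rationalcase}, the map $u_\Q$ is the tensor product of $\Q\to\alpha_*\Q$ with $R_\Q$. So it is an equivalence if and only if $R_\Q=0$ or $S$ has acyclic singularities.

Modulo $p$, the map $u$ is $R/p\to j_{p*}j_p^*(R/p)$. This is an equivalence if $p$ is invertible in $R$ or on $S$. Assume that $p$ is invertible in neither. As a complex of abelian groups, $R/p$ then has $\Z/p$ as a direct summand. So it suffices to show that $\Z/p\to j_{p*}\Z/p$ is not an equivalence.

Let $A$ be the strict henselization of $S$ at a generic point of $S\otimes\F_p$. The ring $A[1/p]$ is artinian. If it is zero, the stalk of $j_{p*}\Z/p$ vanishes and we are done. Otherwise, let $E$ be one of its residue fields. By the Krull--Akizuki theorem, $E$ has a discrete valuation extending the $p$-adic one. Hence $E$ does not contain the cyclotomic $\Z_p$-extension of $\Q$, which is infinitely ramified at $p$. So $H^1(E,\Z/p)\neq0$, and $R^1j_{p*}\Z/p\neq0$.

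\textbf{Conditions (2) and (3) imply (1).}
These conditions pass to étale $S$-schemes, so we take $U=S$. Consider the unit $L\to\rho^!\rho_!L$ for $L\in\Shv(S_{\et},R)$. By (3) and Proposition \ref{known}(1), it is an equivalence modulo every prime. Its rationalization commutes with colimits in $L$. So the objects $L$ for which it is an equivalence form a localizing subcategory. This subcategory contains each lisse $L$, because then $\rho^!\rho_!L=L\otimes\rho^!\un=L$. Hence $\rho_!$ is fully faithful on $\Shv_{\indlis}(S,R)$.

The subcategory also contains all constant sheaves. As the condition is étale local, it contains all locally constant sheaves. By Theorem \ref{rigidity}(3), this means that $F\simeq\alpha_*\alpha^*F$ for every locally constant sheaf $F$.

Let $\Phi K$ be dualizable. By Proposition \ref{dualizable}, $K$ is bounded and $H^n(K)=\alpha^*F_n$ with $F_n$ locally constant. Then $L=\alpha_*K$ has cohomology sheaves $F_n$, and $\alpha^*L\simeq K$. By observation (b) above, $L$ is locally constant with perfect values, hence lisse. This proves (1).

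The final equivalence for lisse sheaves now follows from Proposition \ref{dualizable}. The one for Ind-lisse sheaves follows from it, since $\rho_!$ is fully faithful on them and preserves colimits. Both are t-exact by Theorem \ref{tstructure}.
\end{proof}

\begin{remark}
Suppose that $S_{(\bx)}$ is normal and has a resolution which is an isomorphism away from the closed point. Suppose that the reduced closed fiber is a strict normal crossing divisor, with dual complex $\Delta$. Descent for the blow-up square and for closed covers gives
$$H^n_\h(S_{(\bx)},\Q)=\widetilde H^{n-1}(\Delta,\Q)\qquad(n>0).$$
For a surface cusp, $\Delta$ is a circle. So such a singularity is not acyclic, and the map of Corollary \ref{ext} need not be surjective for $n=2$.
\end{remark}

\section{Rational Singularities and the \texorpdfstring{$\ell$}{l}-adic Realization}

In this section, motives have coefficients in $\Q$ unless a ring is specified. We write $P_\ell$ for the $\ell$-adic realization of a constructible motive $P$. Over excellent schemes, the realization commutes with the six functors \cite[7.2.24]{CD16}.

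\subsection{Unit-acyclic Schemes}
Let $X$ be proper over a field of characteristic zero, and let $X_\bullet\to X$ be a proper hypercover by smooth projective schemes. We put $H^{0,n}(X)=H^n(X_\bullet,\OO)$. This is the $0$-th graded piece of the Hodge filtration on the $n$-th de Rham cohomology of $X$. It does not depend on $X_\bullet$ \cite{Del74}.

\begin{definition}
A proper scheme $X$ over a field $k$ is \emph{unit-acyclic} if it is non-empty and geometrically connected, and if for all $n>0$:
\begin{itemize}
\item $H^{0,n}(X)=0$, when $k$ has characteristic zero;
\item $H^n_{\et}(X_{\bar k},\Q_p)=0$, when $k$ has characteristic $p>0$.
\end{itemize}
\end{definition}

This property is insensitive to extensions of $k$.

\begin{lemma}\label{fibers}
Let $\pi\colon Y\to S$ be proper.
\begin{enumerate}
\item If $\OO_S\simeq R\pi_*\OO_Y$, all the fibers of $\pi$ are unit-acyclic.
\item If $S$ is a $\Z_{(p)}$-scheme, the set of points with unit-acyclic fiber is constructible.
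\item If $S$ is an $\F_p$-scheme and all the fibers are unit-acyclic, the cohomology sheaves of the cone of $\Z/p^m\to\pi_*\Z/p^m$ are killed by a power of $p$ independent of $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) After a flat base change, we may assume that $S=\Spec A$, where $(A,\mathfrak m)$ is a complete local ring with algebraically closed residue field $k$. Put $Y_m=Y\otimes A/\mathfrak m^m$. The fiber $Y_1$ is non-empty and connected by Zariski's connectedness theorem. For $n>0$, the modules $H^n(Y_m,\OO)$ have finite length, and their limit is zero by the theorem on formal functions. So for large $m$ the maps
\begin{equation}\label{zero}
H^n(Y_m,\OO)\to H^n(Y_1,\OO)\qquad(n>0)
\end{equation}
vanish.

If $k$ has characteristic zero, $Y_m$ is proper over a coefficient field of $A$. The map $H^n(Y_m,\OO)\to H^{0,n}(Y_m)=H^{0,n}(Y_1)$ is surjective: over $\mathbb C$, the surjection from singular cohomology onto $H^{0,n}$ factors through it, and the general case follows by the Lefschetz principle. This map factors through \eqref{zero}, so $H^{0,n}(Y_1)=0$.

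If $k$ has characteristic $p$, let $n$ be the largest integer with $H^n(Y_1,\F_p)\neq0$. The map
$$H^n(Y_m,\Z/p^m)=H^n(Y_1,\Z/p^m)\to H^n(Y_1,\F_p)$$
is surjective by the choice of $n$. The map $H^n(Y_1,\F_p)\to H^n(Y_1,\OO)$ is injective by Artin--Schreier theory. If $n>0$, their composite factors through \eqref{zero}, which is absurd. So $n=0$, and the higher $\Q_p$-cohomology vanishes.

(2) and (3). By noetherian induction, we may assume that $S$ is integral and shrink it. In characteristic zero, spread out a truncated smooth projective hypercover of the generic fiber. Generic base change for coherent cohomology then shows that the dimensions of the $H^{0,n}$ of the fibers are constant on a dense open subset.

In characteristic $p$, shrink $S$ so that the sheaves $R^n\pi_*\F_p$ are locally constant with finite stalks \cite[XIV.1.1]{SGA4}. The same then holds for all the $R^n\pi_*\Z/p^m$. So the perfect complexes $R\Gamma(Y_{\bar s},\Z_p)$ are all isomorphic, which gives both assertions.
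\end{proof}

\subsection{Weights}
We say that a representation of the Galois group of a finite or local field has \emph{positive} (resp.\ \emph{non-negative}) \emph{weights} if the eigenvalues of a geometric Frobenius element are Weil numbers of weight $>0$ (resp.\ $\geqslant0$).

We use the following results. Let $X$ be proper over a finite extension $E$ of $\Q_p$, let $\ell\neq p$, and let $|X|$ be the topological space of the Berkovich analytification of $X_{\mathbb C_p}$.
\begin{itemize}
\item[(B1)] The representation $H^n(X_{\bar E},\Q_\ell)$ has non-negative weights, and its part of weight zero is $H^n(|X|,\Q)\otimes\Q_\ell$ \cite{Ber00}.
\item[(B2)] The space $H^n(|X|,\Q)\otimes\Q_p$ embeds into $H^n(X_{\bar E},\Q_p)$ as a subspace fixed by an open subgroup of $G_E$ \cite{Ber00}.
\item[(B3)] The space $(H^n(X_{\bar E},\Q_p)\otimes\mathbb C_p)^{G_E}$ is isomorphic to $H^{0,n}(X)$. This follows from the de Rham comparison theorem for arbitrary varieties \cite{Bei12}.
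\end{itemize}

\begin{lemma}\label{places}
Let $E$ be a global field and let $v$ be a finite place of $E$, of residue characteristic $p\neq\ell$ and with inertia group $I_v$. Let $X$ be a unit-acyclic proper $E$-scheme. Then $H^n(X_{\bar E},\Q_\ell)^{I_v}$ has positive weights for all $n>0$.
\end{lemma}
\begin{proof}
If $E$ is a number field, we pass to its completion at $v$. By (B3) and Hilbert's Theorem 90, no non-zero vector of $H^n(X_{\bar E},\Q_p)$ has an open stabilizer. We conclude by (B2) and (B1).

Assume that $E$ is the function field of a smooth projective curve $\bar B$ over a finite field $\F$. For $Z$ proper over $\F$ and any prime $\lambda$, possibly equal to $p$, Proposition \ref{known}(2) gives a functorial map $R\Gamma_\h(Z_{\bar\F},\Z)\to R\Gamma(Z_{\bar\F},\Z_\lambda)$. We get a map
\begin{equation}\label{weightzero}
R\Gamma_\h(Z_{\bar\F},\Q)\otimes\Q_\lambda\to R\Gamma(Z_{\bar\F},\Q_\lambda).
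\end{equation}
We claim that the cohomology of its source has weight zero and that the cohomology of its cone has positive weights. By \cite{dJ96} and cohomological descent, it suffices to treat $Z$ smooth and projective. The source is then $H^0(Z_{\bar\F},\Q_\lambda)$ by Propositions \ref{rationalcase} and \ref{known}(5). Moreover $H^b(Z_{\bar\F},\Q_\lambda)$ has weight $b$. For $\lambda\neq p$ this is Deligne's theorem. For $\lambda=p$, this group gives the slope zero part of crystalline cohomology \cite[II.5]{Ill79}, and we apply \cite{KM74}.

By functoriality, the same holds for the total cone attached to a commutative square of proper $\F$-schemes. Comparing $\lambda=p$ with $\lambda=\ell$ gives the following principle. If the $\Q_p$-cohomology of such a total cone vanishes, its $\Q_\ell$-cohomology has positive weights.

Extend $X$ to a proper morphism $\bar f\colon\bar{\mathcal X}\to\bar B$. Let $f\colon\mathcal X\to B$ be its restriction to a dense affine open subset not containing $v$. We choose $B$ so that the sheaves $L^n=R^nf_*\Q_\ell$ are lisse and, by Lemma \ref{fibers}(2), so that all the fibers of $f$ are unit-acyclic. Let $n>0$. The principle, applied to a closed fiber, shows that $H^0(B_{\bar\F},L^n)$ has positive weights.

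By Lemma \ref{fibers}(3), the map $R\Gamma_c(B_{\bar\F},\Q_\lambda)\to R\Gamma_c(\mathcal X_{\bar\F},\Q_\lambda)$ is an equivalence for $\lambda=p$. Its cone is the total cone for the square formed by $\bar{\mathcal X}$, $\bar B$ and their boundaries. So for $\lambda=\ell$ its cone has positive weights. This cone is computed by a Leray spectral sequence with terms $H^a_c(B_{\bar\F},L^n)$ for $n>0$. The spectral sequence degenerates because only $a=1,2$ occur. Thus $H^1_c(B_{\bar\F},L^n)$ has positive weights. We conclude with the exact sequence
$$H^0(B_{\bar\F},L^n)\to\bigoplus_{w\in(\bar B\setminus B)(\bar\F)}H^n(X_{\bar E},\Q_\ell)^{I_w}\to H^1_c(B_{\bar\F},L^n).$$
\end{proof}

A motive over $T$ is \emph{constructible cohomological} if it lies in the thick subcategory generated by the $h_T(X)$ with $X$ proper over $T$. Consider schemes of finite type over a field or over a localization of $\Z$. Over them, these motives are stable under pullbacks, under $f_*$ and $f_!$ for $f$ separated of finite type, and under $i^!$ for immersions \cite[1.12]{PL19a}.

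The next lemma is a form of the principle that the Artin part of a cohomological motive is its part of weight zero \cite{Ber00,AZ12}.

\begin{lemma}\label{invariants}
Let $k$ be a finitely generated field of characteristic different from $\ell$, and let $P$ be a constructible cohomological motive over $k$. Then for all $n$,
$$\HM^n(k,P)\otimes\Q_\ell\simeq H^n(P_{\ell,\bar k})^{G_k}.$$
\end{lemma}
\begin{proof}
Let $P'$ be the cone of $\GM(k,P)\otimes\un\to P$. We claim that $\GM(k,P)$ is perfect and that no $H^n(P'_{\ell,\bar k})$ has a trivial Jordan--H\"older factor. These conditions define a thick subcategory. By \cite{dJ96}, we may therefore assume that $P=h_k(X)$, with $X$ connected, smooth and projective over a finite extension of $k$. Then $\GM(k,P)=\Q$. The group $H^0(P'_{\ell,\bar k})$ is the quotient of a transitive permutation representation by its invariants. For $n>0$, the group $H^n(P'_{\ell,\bar k})$ is pure of weight $n$. This proves the claim.

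In the long exact sequence, the maps $H^{n-1}(P'_{\ell,\bar k})\to\HM^n(k,P)\otimes\Q_\ell$ thus vanish, and $H^n(P'_{\ell,\bar k})$ has no non-zero invariants. The lemma follows.
\end{proof}

\subsection{The Vanishing Theorem}

\begin{theorem}\label{vanishing}
Let $\pi\colon Y\to S$ be a proper morphism with unit-acyclic fibers, for instance one with $\OO_S\simeq R\pi_*\OO_Y$. Then
$$\pi^*\colon\DM^A_{\et}(S,\Q)\to\DM^A_{\et}(Y,\Q)$$
is fully faithful. In particular $H^n_\h(S,\Q)=H^n_\h(Y,\Q)$ for all $n$.
\end{theorem}
\begin{proof}
Let $C$ be the cone of $\un\to\pi_*\un$. Its formation and the hypothesis on the fibers are stable under base change. By the projection formula, we must show that $\Map(M,N\otimes C)=0$ for all Artin motives $M$ and $N$. We may take $M=M_S(U)$ with $U$ étale and then, by compactness, $N=h_S(Z)$ with $Z$ finite. The complex becomes $\GM(U\times_SZ,C)$. It therefore suffices to prove in general that
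$$\GM(S,C)=0.$$

\textbf{Step 1: reduction to schemes of finite type over $\Z_{(p)}$.}
By Zariski descent and continuity, we may assume that $S$ is local. It is then a limit of affine schemes $S_i$ of finite type over $\Z_{(p)}$, for some prime $p$. The morphism $\pi$ descends to a proper morphism over some $S_i$. By Lemma \ref{fibers}(2) and \cite[8.3.4]{EGA4}, all its fibers are unit-acyclic for large $i$. By continuity, we may assume that $S$ is of finite type over $\Z_{(p)}$. Fix an odd prime $\ell\neq p$.

\textbf{Step 2: reduction to a normal crossing situation.}
We show that $\GM(T,C)=0$ for every $T$ of finite type over $S$, by induction on $\dim T$. We may assume that $T$ is affine and reduced. By localization and the induction hypothesis,
\begin{equation}\label{open}
\GM(T,C)=\GM(T,j_!j^*C)
\end{equation}
for every dense open immersion $j$ into $T$. The same holds for any $S$-scheme of finite type of dimension at most $\dim T$.

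Let $g\colon T'\to T$ be a disjoint union of alterations of the irreducible components of $T$. Over a dense open subset, $g$ is the composite of a finite universal homeomorphism and a finite étale cover. There, $C$ is a retract of $g_*g^*C$. By \eqref{open} for $T$ and $T'$, the complex $\GM(T,C)$ is a retract of $\GM(T',C)$.

By \cite[4.1, 8.2]{dJ96}, we may thus assume the following. The scheme $T$ is regular and connected, and $j\colon U\to T$ is the complement of a strict normal crossing divisor $D$. Each sheaf $R^n\pi_*\Q_\ell$ is lisse on $U$ and has a lattice which is constant modulo $\ell$. The cohomology sheaves of $C_\ell|_U$ are these sheaves for $n>0$.

Put $P=j_!j^*C$. It is enough to show that $\GM(x,i_x^!P)=0$ for every $x\in T$, where $i_x$ is the inclusion of the closed point of $\Spec\OO_{T,x}$. Indeed, $\GM(-,P)$ then takes the same value on $\Spec\OO_{T,x}$ and on its punctured spectrum. By induction on $\dim\OO_{T,x}$, all the stalks of this Zariski sheaf vanish.

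The motive $i_x^!P$ is constructible cohomological and the field $k(x)$ is finitely generated. By Lemma \ref{invariants}, we are reduced to the following claim.
\begin{quote}
For $L=R^n\pi_*\Q_\ell|_U$ with $n>0$, the cohomology of $(i_x^!j_!L)_{\bx}$ has no trivial Jordan--H\"older factor as a representation of $G_{k(x)}$.
\end{quote}

\textbf{Step 3: local monodromy.}
Let $I$ be the fundamental group of $U\times_TT_{(\bx)}$. It acts on $L$ through a pro-$\ell$ group. By Abhyankar's lemma \cite[XIII.5]{SGA1}, it acts through $\Z_\ell(1)^r$, where $r$ is the number of branches of $D$ at $x$. This action is unipotent by Grothendieck's argument. Namely, the cyclotomic character of $k(x)$ has infinite image, so the logarithms of the monodromy operators are nilpotent. These operators are the exponentials of their logarithms, because they are congruent to $1$ modulo $\ell$.

Filter $L$ by $L_0=L^I$ and $L_{a+1}/L_a=(L/L_a)^I$. This filtration is finite and exhaustive, and it is defined over $U\times_T\Spec\OO^h_{T,x}$. Its graded pieces $\mathrm{gr}_aL$ extend to lisse sheaves on $\Spec\OO^h_{T,x}$. Sending $e$ to the map $\sigma\mapsto\sigma e-e$ embeds $\mathrm{gr}_{a+1}L$ into $(\mathrm{gr}_aL)(-1)^r$.

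Next, $j_!\Q_\ell$ has a finite resolution by the constant sheaves on $T$ and on the intersections of components of $D$. By absolute purity, $i_x^!j_!\Q_\ell$ is therefore an iterated extension of shifts of $\Q_\ell(-c)$ with $c\geqslant0$. Finally, $i_x^!j_!\mathrm{gr}_aL=\mathrm{gr}_aL\otimes i_x^!j_!\Q_\ell$.

So every Jordan--H\"older factor in the claim is a factor of $L^I(-m)$ for some $m\geqslant0$. It remains to show that $L^I=(R^0j_*L)_{\bx}$ has no factor $\Q_\ell(m)$ with $m\geqslant0$.

\textbf{Step 4: restriction to curves.}
Write $T=\mathcal T\otimes\Z_{(p)}$, with $\mathcal T$ regular, connected and of finite type over $\Z[1/\ell]$. We choose $\mathcal T$ so that $U$ and $\pi$ extend and $L$ remains lisse on the extension of $U$. The sheaf $R^0j_*L$ on $\mathcal T$ is constructible. It is thus lisse on a dense normal open subset of the closure of $x$. Let $s$ be a closed point of this subset. A factor $\Q_\ell(m)$ with $m\geqslant 0$ would give a Frobenius eigenvalue of weight $-2m\leqslant0$ on $(R^0j_*L)_{\bar s}$.

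There exist a global field $E$, a finite place $v$ and a morphism $\Spec\OO_{E,v}\to\mathcal T$ which sends the closed point to $s$ and the generic point into $U$. If $\dim\mathcal T=0$, take a constant morphism. Otherwise, normalize a one-dimensional integral subscheme through $s$ whose generic point lies in the extension of $U$. If $\mathcal T$ dominates $\Spec\Z$, we choose this subscheme horizontal. This is possible because the punctured spectrum of $\OO_{\mathcal T,s}$ is Jacobson, and it ensures that the generic point lies in $U$.

Since $\mathcal T$ is normal, restriction along this morphism is an injection
$$(R^0j_*L)_{\bar s}\hookrightarrow H^n(Y_{\bar E},\Q_\ell)^{I_v},$$
compatible with the Frobenius at $v$. The scheme $Y_E$ is unit-acyclic, so the right hand side has positive weights by Lemma \ref{places}. This excludes such an eigenvalue and proves the claim.

The assertion on h-cohomology follows from Proposition \ref{rationalcase}.
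\end{proof}

\begin{corollary}\label{rational}
A scheme $S$ with rational singularities has acyclic singularities. If $R$ is a regular ring in which the residue characteristic exponents of $S$ are invertible, $\rho_!$ induces t-exact monoidal equivalences
$$\Shv_{\indlis}(S,R)\simeq \DM^{smA}_{\et}(S,R),\qquad \Shv_{\lis}(S,R)\simeq \DM^{smA}_{\et,c}(S,R).$$
\end{corollary}
\begin{proof}
Each $S_{(\bx)}$ receives a proper morphism $\pi$ from a regular scheme $Y$, with $\OO\simeq R\pi_*\OO_Y$. In particular, $S$ is normal. By Theorem \ref{vanishing} and Proposition \ref{known}(5), we have $H^n_\h(S_{(\bx)},\Q)=\HM^n(Y,\un)=0$ for $n>0$. We then apply Theorem \ref{criterion}.
\end{proof}

\subsection{Faithfulness of the Realization}

\begin{theorem}\label{faithful}
Let $B$ be either $\Spec\Z[1/\ell]$ or the spectrum of a finitely generated field of characteristic different from $\ell$. Let $f\colon S\to B$ be separated and of finite type. For $M$ and $N$ in $\DM^A_{\et,c}(S,\Q)$, the map
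$$\Hom(M,N)\otimes\Q_\ell\to\Hom(M_\ell,N_\ell)$$
is injective.
\end{theorem}
\begin{proof}
The motive $P=f_*\underline{\Hom}(M,N)$ is constructible cohomological, since for $M=M_S(U)$ and $N=h_S(Z)$ it is $h_B(U\times_SZ)$. The map of the statement is $\HM^0(B,P)\otimes\Q_\ell\to H^0(B,P_\ell)$. Over a field, it is injective by Lemma \ref{invariants}.

Let $B=\Spec\Z[1/\ell]$, let $a$ be in the kernel, and put $V^n=H^n(P_{\ell,\bar\Q})$. By Lemma \ref{invariants} and continuity, $a$ vanishes on a dense open subset $W$ of $B$. So it comes from an element
$$w=(w_p)\in\bigoplus_{p\in B\setminus W}\HM^0(\F_p,i_p^!P)\otimes\Q_\ell.$$
The realization of $w$ is the boundary of a class $b\in H^{-1}(W,P_\ell)$. The image of $b$ in $V^{-1}$ is Galois invariant. By Lemma \ref{invariants}, after shrinking $W$, it is the image of some $b'\in\HM^{-1}(W,P)\otimes\Q_\ell$. Replacing $w$ by $w-\partial b'$ does not change $a$. We may therefore assume that $b$ has image zero in $V^{-1}$.

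Let $p\in B\setminus W$ and restrict $b$ to the fraction field of the strict henselization at $p$. We obtain a Frobenius invariant element of
$$H^1(I_p,V^{-2})=(V^{-2})_{I_p}(-1).$$
By (B1), this space has weights $\geqslant2$, so the element is zero. Hence $w_p$ has image zero in $H^0((i_p^!P_\ell)_{\bar\F_p})$. Lemma \ref{invariants} gives $w_p=0$, and so $a=0$.
\end{proof}

\begin{remark}\label{tate}
Let $p\neq\ell$, and let $S$ be a regular proper model over $\Z_p$ of a Tate curve whose special fiber $S_0$ is a triangle of projective lines. Let $j$ be the inclusion of the generic fiber. Then $\Hom(\un,j_!\un[2])=\HM^1(S_0,\un)=\Q$, while $H^2(S,j_!\Q_\ell)=0$ by proper base change. So Theorem \ref{faithful} does not extend to $B=\Spec\Z_p$.
\end{remark}

\end{document}
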